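# A quasi-polynomial approximation scheme for balanced connected bipartition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a connected graph with $n$ vertices and nonnegative vertex weights of total $W$. A connected bipartition of $G$ divides its vertices into two classes, each inducing a connected subgraph. The problem of maximizing the weight of the lighter class has had a $4/3$-approximation algorithm since 1996. We show that on arbitrary graphs it can be approximated within a factor $1+\varepsilon$ in deterministic time $2^{(\log n/\varepsilon)^{O(1)}}$. In particular, it is not APX-hard unless NP has quasi-polynomial algorithms. More generally, we approximate every attainable class weight within $\varepsilon W$. The algorithm reduces the input to a graph of treewidth $(\log n/\varepsilon)^{O(1)}$. It uses two reductions, one for highly connected nonplanar regions and one for planar regions.

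## 1 Introduction

Let $G$ be a connected graph with vertex set $V$, where $|V|=n\ge2$. Let $w\colon V\to\mathbb{Q}_{\ge0}$, and put $W=w(V)>0$. A set of vertices is *connected* if it is nonempty and induces a connected subgraph. We call $A\subseteq V$ a *side* of $G$ if both $A$ and $V\setminus A$ are connected. These two sets are the *classes* of a *connected bipartition*.

The Balanced Connected Partition problem $\mathrm{BCP}_k$ asks for a partition of $V$ into $k$ connected classes of similar weight. The max-min version maximizes the weight of the lightest class, and the min-max version minimizes the weight of the heaviest. It has applications in districting, image processing and clustering. Miyazawa et al. [17] studied integer programs for it, and it is one of the motivations of Moura, Yaman and Leus [18] for studying the connected subpartition polytope. Here we ask how well the problem can be approximated in its basic case $k=2$.

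Győri [12] and Lovász [15] proved that a $k$-connected graph with unit weights has connected $k$-partitions with any prescribed class sizes. Without these hypotheses the problem is NP-hard already for $k=2$ (see Dyer and Frieze [11]). Chlebíková [8] gave a $4/3$-approximation for max-min $\mathrm{BCP}_2$. She also proved that, for unit weights and any fixed $\delta>0$, achieving additive error $n^{1-\delta}$ is NP-hard. The min-max version has a $5/4$-approximation (see Chen et al. [7]).

When $k$ is part of the input, Casel et al. [3] obtained ratio $3$ for both versions. In that setting Chataigner et al. [5] showed that ratios below $6/5$ are NP-hard for the max-min version. For $k=2$, Wu [22] improved the max-min ratio to $5/4$ on grid graphs and asked whether grids admit a polynomial-time approximation scheme. To our knowledge, Chlebíková's ratio has not been improved on general graphs, even in quasi-polynomial time.

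Our main result is the following. Running times omit a factor polynomial in the encoding length of the weights.

**Theorem 1.** *Given $G$, $w$ and $\varepsilon\in(0,1)$, a deterministic algorithm running in time $2^{(\log n/\varepsilon)^{O(1)}}$ computes a list of sides with the following property. For every side $A^*$ of $G$, the list contains a side $A$ with $|w(A)-w(A^*)|\le\varepsilon W$.*

**Corollary 1.** *Both versions of $\mathrm{BCP}_2$ can be approximated within a factor $1+\varepsilon$ in time $2^{(\log n/\varepsilon)^{O(1)}}$. Hence neither is APX-hard unless $\mathrm{NP}\subseteq\mathrm{DTIME}(2^{(\log n)^{O(1)}})$.*

The running time is quasi-polynomial for fixed $\varepsilon$, and also for $\varepsilon=1/(\log n)^{O(1)}$. We do not obtain a polynomial-time scheme, and we do not treat $k\ge3$.

### Contributions

The overall plan comes from the disjoint paths algorithm of Robertson and Seymour [20]. A graph of large treewidth has a large clique minor or a large flat wall, and either structure is used to simplify it. Two obstacles arise in our setting. First, rerouting a solution changes the weights of its classes. Second, the general rerouting theorems need walls of size exponential in the number of terminals (Adler and Krause [2]; see also Cavallaro et al. [4]). We avoid those theorems and prove reductions for two classes that control weights and have polynomial bounds.

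Section 2 defines reductions and a potential that pays for their errors.

Section 3 treats *hubs*, which are clique minors or grid minors with an apex. We replace the region around a hub by a small clique, and show that the weight of the region can be shared between the classes almost arbitrarily.

Section 4 treats planar regions. Its key step is an exchange lemma: many parallel connections can be replaced by fewer, while moving little weight and moving it in a direction of our choice. This freedom of direction prevents errors from accumulating. The proof uses the exchange digraph of matroid intersection (see Schrijver [21]). The section also uses a form of the disc routing theorem of Robertson and Seymour [19], and region growing as in Leighton and Rao [14].

Section 5 shows that one of the two reductions applies whenever the treewidth is large. Section 6 proves Theorem 1 and Corollary 1, and Section 7 lists open questions.

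## 2 Reductions

In Sections 2–5, the weights are positive integers and $q$ is an integer with $q\ge\log_2W+2$. Thus $n\le W<2^{q-1}$. A computation is *fast* if it takes deterministic time $2^{q^{O(1)}}$. For example, enumerating all vertex sets of size $q^{O(1)}$ is fast.

A side is *proper* if both classes weigh more than $W/q$. For a target $\tau$, define
$$\operatorname{dev}_\tau(A)=\max\{2W/q,\ |w(A)-\tau|\}.$$
We may always exchange the names of the two classes if we also replace $\tau$ by $W-\tau$. Our potential is
$$\Phi(w)=\sum_{v\in V}w(v)\log_2w(v),$$
which lies between $0$ and $W\log_2W$.

A *reduction* of $(G,w)$ with *cost* $c\ge0$ is a connected graph $G'$ with fewer vertices, but at least two, together with positive integer weights $w'$ of total $W$, such that the following hold.

- **(R1)** $\Phi(w')\ge\Phi(w)+qc/3$.
- **(R2)** For every $\tau$ and every proper side $A$ of $G$, some side $A'$ of $G'$ has $\operatorname{dev}_\tau(A')\le\operatorname{dev}_\tau(A)+c$.
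- **(R3)** Given $\tau$ and a side $A'$ of $G'$, a fast computation finds a side $A$ of $G$ with $\operatorname{dev}_\tau(A)\le\operatorname{dev}_\tau(A')+c$.

By (R1), every sequence of reductions has total cost at most $3W\log_2W/q$.

We will need the following version of the vertex-moving argument of Chlebíková [8].

**Lemma 1.** *Let $A_0$ and $B_0$ be disjoint connected sets. Let $A_1$ consist of all vertices outside the component of $G-A_0$ containing $B_0$, and define $B_1$ symmetrically. One can find in polynomial time an increasing sequence of sides from $A_1$ to $V\setminus B_1$. Each step adds a vertex $v\notin A_0\cup B_0$ together with some components of $G-v$ that avoid $A_0\cup B_0$.*

*Proof.* The set $A_1$ is a side. Let $A\supseteq A_0$ be the current side, with complement $B\supseteq B_0$. If no vertex of $B\setminus B_0$ has a neighbor in $A$, then $A=V\setminus B_1$ and we stop.

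Otherwise choose such a vertex $v$ for which the component $B'$ of $G[B]-v$ containing $B_0$ is largest. No other component of $G[B]-v$ contains a vertex $v'$ with a neighbor in $A$, because deleting $v'$ instead would leave $B'\cup\{v\}$ connected. Hence these other components are components of $G-v$. Take $V\setminus B'$ as the next side. ∎

## 3 Reduction of hubs

A *model* of a graph $J$ in $G$ assigns disjoint connected *branch sets* to the vertices of $J$, so that adjacent vertices receive adjacent sets. A *row* or *column* of a grid model is the union of the corresponding branch sets.

Put $N=12q^8$. A *hub* is a model of the $N\times N$ grid together with a set $Z$, of one of two types:

- (a) $Z=\emptyset$ and the branch sets are pairwise adjacent;
- (b) $Z=\{z\}$, where $z$ lies in no branch set and has a neighbor in every branch set.

Fix a hub for the rest of this section.

### 3.1 Closed separators

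A *separator* is a set $S\subseteq V\setminus Z$ with $|S|<N$. All rows and columns avoiding $S$ lie in one component of $G-Z-S$. Denote its vertex set by $H(S)$. Any two sets of this form intersect, so
$$H(S')\cap S=\emptyset\quad\text{implies}\quad H(S')\subseteq H(S).\tag{1}$$

A separator $S$ is *closed* if every other separator $S'$ with $H(S')\subseteq H(S)$ has $|S'|>|S|$. In that case the neighborhood of $H(S)$ in $G$ is exactly $S\cup Z$.

**Lemma 2.** *Let $S$ be closed, with $|S|+1<N$, and let $v\in H(S)$. There are a closed separator $S^+$ of size $|S|+1$ with $H(S^+)\subseteq H(S)\setminus\{v\}$, and $|S|+1$ disjoint paths from $S\cup\{v\}$ to $S^+$ within $(S\cup H(S))\setminus H(S^+)$.*

*Proof.* Since $S$ is closed, every separator $S'$ with $H(S')\subseteq H(S)\setminus\{v\}$ has size at least $|S|+1$. The separator $S\cup\{v\}$ attains this size. Among those attaining it, choose $S^+$ with $H(S^+)$ minimal. Every separator attaining it equals the neighborhood of its set $H(\cdot)$ in $G-Z$. It follows that $S^+$ is closed.

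Suppose a set $X$ of at most $|S|$ vertices meets all paths from $S\cup\{v\}$ to $S^+$ in $G-Z$. Since $H(X)$ meets $H(S^+)$, it avoids $S\cup\{v\}$. By (1), this contradicts the closedness of $S$. Menger's theorem now gives the paths. Each meets $S\cup\{v\}$ only in its first vertex and $S^+$ only in its last vertex, so it lies in the stated set. ∎

A *separation* of a graph is a pair $(X,Y)$ of sets covering its vertices, with no edge between $X\setminus Y$ and $Y\setminus X$. Its *order* is $|X\cap Y|$. We use the following special case of statement 2.1 of [16].

**Theorem 2** (Marx, Seymour and Wollan [16]). *Let $1\le k\le g$ and $N\ge(k+1)(g+2k)$. Consider a graph with a model of the $N\times N$ grid and a set $S$ of $k$ vertices. Suppose no separation $(X,Y)$ of order less than $k$ has $S\subseteq X$ and a row contained in $Y$. Then there is a $g\times g$ subgrid whose branch sets avoid $S$, with the following property. After rotating or reflecting it, its first $k$ branch sets in the first column can be enlarged to contain one vertex of $S$ each, so that the result is still a model of the $g\times g$ grid.*

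**Lemma 3.** *Let $S$ be closed, with $|S|\le2q^4-2$. One can partition $H(S)\cup Z$ into connected sets, namely $U_1$, $U_2$ and further sets called segments, such that:*

1. *every segment is adjacent to both $U_1$ and $U_2$, and $U_1=Z$ if $Z\neq\emptyset$;*
2. *there are distinct segments $Q_u$, for $u\in S$, with $u$ adjacent to $Q_u$;*
3. *$w((U_1\cup U_2)\setminus Z)\le w(H(S))/q$;*
4. *$U_2$ meets $H(S\cup\{v\})$ for every $v\in V\setminus Z$.*

*Proof.* Put $g=2q^4$. We apply Theorem 2 in $G-Z$, or take any $g\times g$ subgrid if $S=\emptyset$. To check the hypothesis, suppose $(X,Y)$ is a forbidden separation. A column avoiding $X\cap Y$ meets the row contained in $Y$, so $H(X\cap Y)\subseteq Y\setminus X$. By (1), this contradicts closedness.

The resulting subgrid avoids $S$ and meets a row avoiding $S$, so it lies in $H(S)$. In each enlarged branch set, retain only the original set and a path to its vertex of $S$, without that last vertex. Then extend the branch sets until they partition the connected set $H(S)$.

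For type (a), let $U_1,U_2$ be the two lightest columns other than the first. For type (b), let $U_1=Z$ and let $U_2$ be the lightest column other than the first. The chosen columns cut the rows into intervals, and these intervals are the segments. Properties 1–3 follow. For property 4, the set $U_2$ meets $g>|S|+1$ disjoint rows or columns of the original model, and one of them avoids $S\cup\{v\}$. ∎

Both lemmas have fast implementations: enumerate separators or subgrids, and find the paths by maximum flow.

### 3.2 Replacing a hub by a clique

**Proposition 1.** *Given a hub, a fast computation finds a reduction.*

*Proof.* Choose a separator $S_0$ minimizing $(1+q^{-3})^{|S|}\,w(H(S))$, and put $H=H(S_0)$. Since weights are positive, $S_0$ is closed. Comparison with the empty separator gives $|S_0|\le q^3\log_2W\le q^4$. Minimality also gives
$$w(H\setminus H(S))\le\frac{|S|-|S_0|}{q^3}\,w(H)\qquad\text{whenever }H(S)\subseteq H.\tag{2}$$

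Obtain $G'$ by replacing $H$ with a clique $K$ of $q$ vertices, each adjacent to all of $S_0\cup Z$. Divide $w(H)$ among these vertices into integers as equally as possible. We show that this is a reduction with cost $c=3w(H)/q$.

*Condition (R1).* Applying (2) to $S_0\cup\{v\}$ shows that each $v\in H$ weighs at most $w(H)/q^3$. Hence $|H|\ge q^3>q$, and every vertex of $K$ weighs at least twice as much as every vertex of $H$. So $\Phi$ increases by at least $w(H)=qc/3$.

*Condition (R2).* Keep the classes unchanged outside $H$. If $H$ lies in one class, give $K$ to that class. Otherwise give each class at least one vertex of $K$, approximating $w(A\cap H)$ within $\lceil w(H)/q\rceil\le c$. Both classes remain connected.

*Condition (R3).* Let $A',B'$ be the classes of a connected bipartition of $G'$. If $K$ lies in one class, replace it by $H$. Assume therefore that both classes meet $K$. By symmetry, assume also that $Z\subseteq A'$.

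Call the components of $G[A'\setminus K]$ and $G[B'\setminus K]$ *pieces*. Each piece meets $S_0\cup Z$. In each piece $Y$ avoiding $Z$, choose a vertex $s(Y)\in S_0$. Such a piece is *heavy* if it weighs more than $W/q$, and *light* otherwise. There are fewer than $q$ heavy pieces.

We first give each heavy piece $q$ different routes into the hub. We maintain a closed separator $S$ and disjoint connected sets $P_s\ni s$, for $s\in S_0$. These sets cover $S$ and lie in $(S_0\cup H)\setminus H(S)$. Initially $S=S_0$ and $P_s=\{s\}$.

To *split* $P_s$, choose a neighbor $v\in H(S)$ of $P_s\cap S$ and add it to $P_s$. Apply Lemma 2, add each path to the set containing its first vertex, and replace $S$ by $S^+$. This increases $|P_s\cap S|$ by one and leaves the other such numbers unchanged.

Split $P_{s(Y)}$ exactly $q-1$ times for each heavy piece $Y$. At the end,
$$|S|\le|S_0|+(q-1)^2\le2q^4-2,$$
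so Lemma 3 applies to $S$. For each heavy or light piece $Y$, let $Q(Y)$ be the lightest segment $Q_u$ with $u\in P_{s(Y)}\cap S$, and put
$$\widehat Y=Y\cup P_{s(Y)}\cup Q(Y).$$
The sets $\widehat Y$ are connected, pairwise disjoint, and adjacent to both $U_1$ and $U_2$. The segments chosen for heavy pieces weigh at most $w(H)/q$ in total.

Let $A_0$ be the union of $U_1$, the piece meeting $Z$ if there is one, and the sets $\widehat Y$ for heavy $Y\subseteq A'$. Let $B_0$ be the union of $U_2$ and the sets $\widehat Y$ for heavy $Y\subseteq B'$. These sets are disjoint and connected. Apply Lemma 1 to them.

Every light piece, and every segment not chosen for a heavy piece, can reach $B_0$ in $G-A_0$. Hence $A_1\setminus H\subseteq A'$. Moreover, $A_1\cap H$ is covered by $H\setminus H(S)$, by $(U_1\cup U_2)\setminus Z$, and by the segments chosen for heavy pieces. Each of these three sets weighs at most $w(H)/q$. The same argument applies to $B_1$, and so
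$$w(A_1)\le w'(A')+c,\qquad w(V\setminus B_1)\ge w'(A')-c.\tag{3}$$

Now consider one step of the sequence, with vertex $v$. If $Y$ is light and $v\notin\widehat Y$, then $\widehat Y$ remains attached to $B_0$ in $G-v$. Thus the added set meets at most one light piece. By property 4 of Lemma 3, it also avoids $H(S\cup\{v\})$. By (2), it weighs at most $W/q+w(H)/q\le2W/q$.

Return the side in the sequence whose weight is closest to $\tau$. If $\tau$ lies between the first and last weights, the error is at most $2W/q$. Otherwise (3) bounds the error by $|w'(A')-\tau|+c$. ∎

## 4 Reduction of planar regions

Put $m=4q+8$. A partition of a cyclically ordered set is *noncrossing* if no four elements, in cyclic order, alternate between two of its parts.

### 4.1 An exchange lemma

Let $\Gamma$ be a graph, possibly with parallel edges, and let $e_i=t_ib_i$, for $1\le i\le m$, be edges with distinct ends. A *rearrangement* is a noncrossing partition $\rho$ of the cyclic sequence
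$$t_1,\dots,t_m,\ b_m,\dots,b_1$$
in which fewer than $m$ parts contain both some $t_i$ and some $b_j$. Let $\Gamma_\rho$ be obtained by deleting $e_1,\dots,e_m$ and making every part of $\rho$ a clique.

**Lemma 4.** *Suppose $\Gamma$ has two components and nonnegative vertex weights of total at most $W$. Fix a vertex $r$, and designate either component as the donor. There is a rearrangement $\rho$ for which $\Gamma_\rho$ has two components. They arise from those of $\Gamma$ by moving a possibly empty set from the donor to the other component. This set avoids $r$ and weighs at most $W/q$.*

*Proof.* Start with the parts $\{t_i,b_i\}$. If some $e_i$ is not a bridge, split its part into singletons. If $e_i$ and $e_{i+1}$ lie in the same component, merge their parts. In both cases we are done. We may therefore assume that the $e_i$ are bridges and alternate between the two components.

Draw $e_i$ vertically from $b_i=(i,-m-1)$ to $t_i=(i,m+1)$. Subdivide it at the integer points $(i,j)$ with $|j|\le m$ and $i+j$ odd. Fix a spanning tree of each component. These two trees contain all the vertical paths.

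A *site* is an integer point $(i,j)$ with $1<i<m$, $|j|<m$ and $i+j$ even. Its *vertical edge* joins $(i,j-1)$ and $(i,j+1)$. Its *horizontal edge* is a new edge joining $(i-1,j)$ and $(i+1,j)$. The ends of the horizontal edge lie in the same tree, and we call the tree path between them the *path of the site*. Form a digraph on the sites, with an arc $s\to s'$ when the path of $s$ uses the vertical edge of $s'$.

*Case 1: the digraph has a directed cycle.* Take a shortest one. The path of each site on this cycle uses exactly one vertical edge of a site on the cycle, namely that of its successor. We can therefore add the horizontal edge of a site and delete the vertical edge of its successor, without affecting the paths of the other sites on the cycle. Doing this around the cycle gives two trees with the original vertex sets.

Each site now carries only one of its two edges, so the drawing has no crossings. The components of the drawing define a noncrossing partition $\rho$ of the ends. The horizontal line through a changed site meets the drawing in fewer than $m$ connected sets. Hence $\rho$ is a rearrangement, and no vertex changes component.

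*Case 2: the digraph is acyclic.* Call a site *middle* if its height is $0$ or $1$. Each column $1<i<m$ has one middle site. Choose a middle site $s$ from which no other middle site can be reached. The paths of $s$ and of all sites reachable from it avoid the vertical edges of all middle sites.

Suppose that $s=(i_0,1)$ and $i_0\le m/2$. The other possibilities are handled in the same way, going down instead of up or left instead of right.

We claim that $(i_0+k,1+k)$ is reachable from $s$ whenever $k\ge0$ and $i_0+k<m$. Suppose this site is reachable and $i_0+k+1<m$. Its path has an end at $(i_0+k+1,1+k)$, above the middle site of that column. The path must leave the column and cannot go down, so it goes up. Thus $(i_0+k+1,2+k)$ is reachable, which proves the claim.

For $m/2+1<i<m-1$, the path of the reachable site $(i,1+i-i_0)$ likewise leaves both neighboring columns upward. It therefore joins $t_{i-1}$ to $t_{i+1}$ without traversing any of $e_2,\dots,e_{m-1}$. Consequently, all $t_i$ with $m/2<i<m$ and a fixed parity of $i$ lie in one component of $\Gamma-\{e_2,\dots,e_{m-1}\}$.

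For these indices, let $B_i$ be the component of $\Gamma-e_i$ containing $b_i$. By the previous paragraph, the sets $B_i$ are pairwise disjoint. At least $q+1$ of them lie in the donor. One of these avoids $r$ and weighs at most $W/q$. For this index, replace the $i$th and $(i+1)$st parts by $\{t_i\}$ and $\{b_i,t_{i+1},b_{i+1}\}$. This rearrangement moves exactly $B_i$. ∎

### 4.2 Noncrossing partitions in a disc

Let $P$ be a connected plane graph whose outer face is bounded by a cycle $C$. Its *radial graph* is the incidence graph of its vertices and inner faces. Write $d$ for distance in the radial graph.

Let $\pi$ be a noncrossing partition of $V(C)$, and let $[u]$ denote the part containing $u$. Draw $C$ as a circle and the parts as their convex hulls. The components of the rest of the disc are *regions*. The parts and regions are the nodes of a tree $T$, in which each part is adjacent to the regions it touches. Put $d_\pi(u,v)=d_T([u],[v])$.

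A part $X$ *separates* $u,v\notin X$ if it meets both arcs of $C$ between them. Define $\delta_X(u,v)$ to be $2$ in this case, $1$ if exactly one of $u,v$ belongs to $X$, and $0$ otherwise. Then
$$d_\pi(u,v)=\sum_{X\in\pi}\delta_X(u,v).\tag{4}$$

A *realization* of $\pi$ is a partition of $V(P)$ into sets $V_X$, for $X\in\pi$, that are connected in $P$ and satisfy $V_X\cap V(C)=X$. The next lemma is a metric form of the disc routing theorem of [19]. We include a proof.

**Lemma 5.**

1. *For every realization there is a graph homomorphism $f$ from the radial graph to $T$ that maps each $V_X$ to $X$.*
2. *Let $r\in V(C)$, and let $F\ni r$ be connected in $P$. There is a realization with $F\subseteq V_{[r]}$ if and only if*
$$d_\pi(a,b)\le d(a,b)\quad\text{and}\quad d_\pi(r,a)\le d(y,a)\qquad\text{for all }a,b\in V(C),\ y\in F.\tag{5}$$

*Proof.* If $V_X$ and $V_Y$ meet a common inner face, then by planarity no third part separates $X$ from $Y$. So the parts represented on a face are pairwise at distance at most two in $T$, and they have a common neighbor. Map the face to such a neighbor. This proves the first statement and the necessity of (5).

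Conversely, assume (5). Set $f(a)=[a]$ on $V(C)$ and $f(y)=[r]$ on $F$. This map does not increase distances. We extend it one node at a time, keeping this property and mapping vertices to parts and faces to regions.

For a new node $x$, consider the balls in $T$ with center $f(y)$ and radius $d(x,y)$, over all nodes $y$ already mapped. They pairwise intersect, so they have a common node by the Helly property of subtrees. If that node has the wrong type, all the distance inequalities are strict by parity, and we use one of its neighbors. The completed map is a homomorphism.

Suppose $u,v\in X$ lie in different components of $P[f^{-1}(X)]$. Among the edges leaving the component of $u$, take a minimal cut separating $u$ from $v$. By planar duality, its edges form a sequence running from one $u$–$v$ arc of $C$ to the other, with consecutive edges on a common inner face. Each of these edges has an end outside $f^{-1}(X)$. We obtain a radial walk that avoids $f^{-1}(X)$ and joins two vertices separated by $X$. Its image in $T$ must contain $X$, a contradiction.

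Thus each $X$ lies in one component of $P[f^{-1}(X)]$, and the component for $[r]$ contains $F$. Extend these disjoint connected sets to a partition of $V(P)$. ∎

### 4.3 Contracting the center of a patch

Put $L=9mq+1$ and $\ell=2q^2L+1$. A *patch* consists of:

- a plane graph $P$, with $V(P)\subseteq V$, and disjoint cycles $C_1,\dots,C_\ell$ of $P$, each inside the next, where $C_\ell$ bounds the outer face;
- pairwise disjoint and nonadjacent connected sets of $G-V(P)$, called *flaps*, each having at most three neighbors in $G$ and at least one in $P$.

Let $\widetilde G$ be obtained from $G$ by deleting the flaps and making the neighborhood of each flap a clique. We require that $P$ is a subgraph of $\widetilde G$ and contains every edge of $\widetilde G$ incident with $V(P)\setminus V(C_\ell)$. We also require that $V(P)$ and the flaps together weigh at most $W/q$.

Let $P_i$ be the part of $P$ in the closed disc bounded by $C_i$. Let $D_i$ be the union of $V(P_i)$ and all flaps with a neighbor in $P_i$. Since $G$ is connected, $P_i$ is a connected graph and $D_i$ is connected in $G$.

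**Lemma 6.** *Let $1\le i\le\ell-L$, and put $D=D_i$ and $R=D_{i+L}$. For every $\tau$ and every proper side $A$, there is a side $A'$ that contains or avoids $D$ and satisfies*
$$\operatorname{dev}_\tau(A')\le\operatorname{dev}_\tau(A)+w(R\setminus D).$$

*Proof.* Replace $P$ by $P_{i+L}$, keep only the flaps with a neighbor in it, and redefine $\widetilde G$ accordingly. Put $C=C_{i+L}$, and call $V(P_{i+1})$ the *core*. The flaps in $D$ have all their neighbors in the core. Define the *depth* of a vertex of $P$ as its radial distance from $V(C)$. Because of the nested cycles, every core vertex has depth at least $2(L-1)=18mq$.

Assume by symmetry that $w(A)\le\tau$, and put $\Delta=\operatorname{dev}_\tau(A)$. Both classes have vertices outside $R$, and their restrictions to $\widetilde G$ are connected. If a class avoids the core, it avoids $D$ and we are done. Hence assume that both classes meet the core.

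Let $O$ be obtained from $\widetilde G$ by deleting $V(P)\setminus V(C)$, all edges of $P$, and all edges between the two classes. This graph remains fixed. For a noncrossing partition $\pi$ of $V(C)$, let $O_\pi$ be obtained from $O$ by making every part a clique.

Choose a component $F_0$ of $P[A\cap V(P)]$ that meets the core. It contains a vertex $r$ of $C$. A *state* is a pair $(\pi,F)$ such that:

- $F\supseteq F_0$ is connected in $P$, and $\pi$ is noncrossing and satisfies (5);
- $O_\pi$ has exactly two components;
- if $A_\pi$ is the component containing $r$, then the *value* $\nu=w(A\cap R)+w(A_\pi\setminus R)$ lies in $[\tau-\Delta,\tau]$.

The components of the two original classes in $P$ all meet $C$. They give a state with $F=F_0$ and value $w(A)$. Choose a state minimizing $\sum_{a\in V(C)}d_\pi(r,a)$ and, subject to this, maximizing $|F|$. We will prove that $F$ contains the core.

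**Claim 1.** *Let $a\in V(C)$, and let $X_1,\dots,X_m$ be consecutive parts in the interior of the path from $[r]$ to $[a]$ in $T$. On each of the two $r$–$a$ arcs of $C$, take the smallest subarc containing all its vertices from $X_1\cup\dots\cup X_m$. Call these subarcs $I'$ and $I''$. Then some $a'\in I'$ and $a''\in I''$ satisfy*
$$d(a',a'')<d_\pi(a',a'')+4m.$$

*Proof of the claim.* Suppose not. The nonempty sets $t_j=X_j\cap I'$ and $b_j=X_j\cap I''$ occur on $C$ in the order $t_1,\dots,t_m,b_m,\dots,b_1$. Starting from $O$, make all other parts of $\pi$ cliques, identify each $t_j$ and each $b_j$ to a single vertex, and add the edges $t_jb_j$. The resulting graph $\Gamma$ has two components, corresponding to those of $O_\pi$. Give weight zero to vertices coming from $C$.

Apply Lemma 4. If $\nu\le\tau-W/q$, let the donor be the component avoiding $r$. Otherwise let it be the component containing $r$. Replace $X_1,\dots,X_m$ by the parts of the rearrangement. This gives a noncrossing partition $\pi'$ for which $O_{\pi'}$ has two components. Since $\Delta\ge2W/q$, the new value still lies in $[\tau-\Delta,\tau]$.

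We compare distances using (4). Suppose first that $u,v\notin I''$. Every new part $Y$ with $\delta_Y(u,v)>0$ then contains some $t_j$ with $\delta_{X_j}(u,v)\ge\delta_Y(u,v)$. Distinct new parts give distinct indices $j$. Hence $d_{\pi'}(u,v)\le d_\pi(u,v)$. The same holds if $u,v\notin I'$. In particular, no distance from $r$ increases.

For the remaining pairs, one vertex lies in $I'$ and the other in $I''$. Their distance increases by at most $4m$, since there are at most $2m$ new parts. By our supposition, (5) still holds, so $(\pi',F)$ is a state. Fewer than $m$ new parts separate $r$ from $a$, so $d_{\pi'}(r,a)<d_\pi(r,a)$. This contradicts the choice of the state. ◇

By Lemma 5, fix a realization with $F\subseteq V_{[r]}$ and its homomorphism $f$. Call two nodes $x,y$ of the radial graph *tight* if
$$d(x,y)<d_T(f(x),f(y))+4m.$$
Let $\gamma$ be a shortest radial path between two tight nodes. By the triangle inequality, any two nodes of $\gamma$ are tight. Also, $f(\gamma)$ contains the tree path between the images of its ends, and stays at distance less than $2m$ from that path.

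A *lead* is a tight pair $(x,a)\in V(P)\times V(C)$ such that $f(x)$ lies on the path from $[r]$ to $[a]$. Claim 1 forces deep leads to branch.

**Claim 2.** *Let $k\ge1$, and let $(x,a)$ be a lead in which $x$ has depth at least $18mk$. Then $[a]\ne f(x)$, and the component of $T-f(x)$ containing $[a]$ has at least $2^{k-1}$ parts.*

*Proof of the claim.* The path $J$ from $f(x)$ to $[a]$ has length greater than $14m$. This settles $k=1$.

For $k\ge2$, apply Claim 1 to the parts of $J$ at distances $2m,2m+2,\dots,4m-2$ from $f(x)$. Let $J_0$ be the subpath they span. We obtain a tight pair $a',a''$. Let $J'$ be the tree path from $[a']$ to $[a'']$.

Each of $[a']$ and $[a'']$ lies on $J_0$ or in a component of $T-J$ attached to $J_0$. Such a component has all its parts on one $r$–$a$ arc, whereas $a'$ and $a''$ lie on different arcs. Hence $J\cap J'$ is a nonempty subpath of $J_0$.

Let $\gamma$ and $\gamma'$ be shortest radial paths from $x$ to $a$ and from $a'$ to $a''$, respectively. Since $J'$ has distance at least $2m$ from $f(x)$, the path $\gamma'$ avoids $V_{f(x)}$. Extend $\gamma$ from $x$, through $V_{f(x)}$, to a vertex of $C$. The ends of this curve alternate with $a',a''$ on $C$. By planarity, $\gamma$ and $\gamma'$ share a node $y$.

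The node $f(y)$ is at distance less than $2m$ from both $J$ and $J'$. By the Helly property, the same is true for $J\cap J'$. Thus $d_T(f(x),f(y))<6m$, and $d(x,y)<10m$.

Start at the end of $J\cap J'$ nearest to $[a']$ and walk toward $[a']$. Let $X'$ be the first part encountered, possibly the starting node. Choose $x'\in\gamma'$ with $f(x')=X'$. Then $(x',a')$ is a lead. Moreover, $d_T(f(y),X')<4m$, so $d(y,x')<8m$. Therefore $x'$ has depth at least $18m(k-1)$.

By induction, the component of $T-X'$ containing $[a']$ has at least $2^{k-2}$ parts. The same construction applies to $a''$. The two components obtained are disjoint from each other and from $J$, and both lie in the component of $T-f(x)$ containing $[a]$. This proves the claim. ◇

Suppose that $F$ does not contain the core. The core is connected and meets $F$, so it contains an edge $yv$ with $y\in F$ and $v\notin F$. Since $(\pi,F\cup\{v\})$ is not a state, some $a\in V(C)$ satisfies $d(v,a)<d_\pi(r,a)$. As $d(y,v)=2$ and $f(y)=[r]$, the pair $(y,a)$ is a lead. Claim 2 with $k=q$ gives at least $2^{q-1}>n$ parts, which is impossible. Hence $F$ contains the core.

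Add each set $V_X$ to the component of $O_\pi$ containing $X$. This gives a connected bipartition of $\widetilde G$. Assign each flap to a class containing the largest number of its neighbors. At most one class contains two of its neighbors, so both classes are connected in $G$.

Let $A'$ be the class containing $r$. It contains the core and therefore $D$. Consequently
$$\tau-\Delta-w(R\setminus D)\ \le\ \nu-w(R\setminus D)\ \le\ w(A')\ \le\ \nu+w(R)\ \le\ \tau+W/q,$$
which proves the lemma. ∎

**Proposition 2.** *Given a patch, a reduction can be found in polynomial time.*

*Proof.* Put $y_i=w(D_i)$ and $x_i=y_i-\max_{v\in D_i}w(v)$. Both sequences are nondecreasing and lie in $[1,W]$. Since $(1+1/q)^{2q^2}>W^2$, some $i\le\ell-L$ satisfies
$$x_{i+L}\,y_{i+L}\le(1+1/q)\,x_iy_i.$$
Put $c=w(D_{i+L}\setminus D_i)$, so that $c\le y_i/q$.

If a heaviest vertex of $D_{i+L}$ lies in $D_i$, then $c=x_{i+L}-x_i\le x_i/q$. Otherwise every vertex of $D_i$ weighs at most $c\le y_i/2$, and so $x_i\ge y_i/2$. In both cases $c\le2x_i/q$.

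Contract $D_i$ to one vertex of weight $y_i$. Every vertex of $D_i$ except a heaviest one weighs at most $y_i/2$. Hence $\Phi$ increases by at least $x_i\ge qc/2$, which gives (R1). Lemma 6 gives (R2), and undoing the contraction gives (R3). ∎

## 5 Finding a hub or a patch

We use walls as defined in [13]. An $r$-wall is a subdivision of a hexagonal grid with $r$ horizontal and $r$ vertical paths. Its *pegs* are the vertices that have degree two before subdivision; they lie along its outer cycle.

**Theorem 3** (Chekuri and Chuzhoy [6]). *There is a polynomial $p$ such that every graph of treewidth greater than $p(r)$ contains an $r$-wall.*

**Theorem 4** (Kawarabayashi, Thomas and Wollan [13]). *Let $r,t\ge1$. Given a $49152t^{24}(60t^2+r)$-wall in $G$, one can find in polynomial time either a model of $K_t$, or a set $Z_0$ of at most $12288t^{24}$ vertices and an $r$-wall that is flat in $G-Z_0$, with a certificate of flatness.*

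We need the following consequences of flatness. There is a separation $(X,Y)$ of $G-Z_0$ with the wall contained in $Y$. The set $X\cap Y$ lies on the outer cycle and contains the pegs. Finally, $G[Y]$ becomes planar after a sequence of steps of one kind. Each step deletes vertices that are separated from $X\cap Y$ by a set of at most three vertices, and makes that set a clique.

**Proposition 3.** *A fast computation finds a hub, a patch, or a tree decomposition of width $q^{O(1)}$.*

*Proof.* Put $t=N^2$, and let $r$ be a polynomial in $q$ large enough for the construction below. Let $\omega=q^{O(1)}$ be the bound of Theorem 3 for the wall required in Theorem 4.

The standard treewidth approximation either returns a decomposition of width at most $4\omega+4$ or reports treewidth greater than $\omega$, in time $2^{O(\omega)}n^{O(1)}$ (see [9, Chapter 7]). In the first case we are done. In the second, delete edges until it returns a decomposition, and restore the last edge. This gives a subgraph of treewidth greater than $\omega$ with a decomposition of width $O(\omega)$. Dynamic programming finds the required wall in it fast [1].

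Apply Theorem 4. A model of $K_{N^2}$ is a hub of type (a), so assume that we obtain a flat wall.

Let $V_0\subseteq Y$ be the set of vertices surviving the planarizing steps, and call the components of $G[Y\setminus V_0]$ flaps. Each flap has at most three neighbors in $G-Z_0$, and they form a clique in the final planar graph. This follows by induction on the steps. A previously deleted component either keeps its clique of neighbors, or is absorbed into a new component whose neighbors lie in the new separating set. Thus deleting the flaps from $G[Y]$ and completing their neighborhoods gives a planar graph $P_0$.

Group the wall into subwalls of a sufficiently large constant size. This gives a grid model of side length $\Omega(r)$ that avoids the outer cycle, in which each branch set is joined to the pegs by four disjoint paths. No branch set is therefore contained in a flap. Intersecting the branch sets with $V_0$ gives a model of the same grid in $P_0$.

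Choose $q+1+|Z_0|N^2$ square blocks of this grid, each of side length $2\ell+2$. Place them in a horizontal line, at distance at least $2N$ from each other and from the border. Each block gives $\ell+1$ disjoint cycles of $P_0$. The grid has an essentially unique embedding in the sphere, so these cycles bound nested discs, and the discs of different blocks are disjoint.

The vertices of $V_0$ on the outer cycle of the wall form a connected set of $P_0$ that avoids the model. Hence $X\cap Y$ meets the discs of at most one block. Discard that block.

For each remaining block, let $D$ consist of the vertices in its $\ell$th disc and the flaps with a neighbor there. This set is connected in $G-Z_0$. All neighbors of these flaps in $P_0$ lie in the $(\ell+1)$st disc. Therefore the sets $D$ are pairwise disjoint, and every branch set meeting $D$ belongs to the corresponding block.

If at least $q$ of the sets $D$ have no neighbor in $Z_0$, the lightest of them weighs at most $W/q$. Its disc and flaps form a patch.

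Otherwise some $z\in Z_0$ has neighbors in $N^2$ of the sets $D$. Within each of them, follow a path from a neighbor of $z$ to the first branch set it meets, and add the path to that branch set. We obtain grid vertices $u_1,\dots,u_{N^2}$, listed from left to right, whose branch sets are adjacent to $z$.

We finish with a standard construction (compare [10]). Route $N$ disjoint paths from left to right in the grid. In the column of $u_{(j-1)N+i}$, let them occupy consecutive rows, with the $i$th path passing through that vertex. The spacing between blocks allows the paths to shift vertically by nested bends. Cut each path into $N$ consecutive sections, the $j$th covering the columns of $u_{(j-1)N+1},\dots,u_{jN}$. These sections give a model of the $N\times N$ grid with every branch set adjacent to $z$. This is a hub of type (b). ∎

## 6 The approximation scheme

*Proof of Theorem 1.* First replace each $w(v)$ by $\lfloor nw(v)/(\varepsilon W)\rfloor+1$. The new total is at most $2n/\varepsilon$. An error of $\varepsilon$ times the new total corresponds to an error of at most $3\varepsilon W$ in the original weights. After adjusting $\varepsilon$, it therefore suffices to treat positive integer weights with $W\le2n/\varepsilon$.

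Put $q=\lceil20\log_2W/\varepsilon\rceil$. Apply Proposition 3, followed by Proposition 1 or 2, until a tree decomposition of width $q^{O(1)}$ is returned. There are fewer than $n$ reductions. Their total cost is at most $3\varepsilon W/20$, and $2W/q\le\varepsilon W/10$.

On the final graph, compute a side of every attainable weight by the standard dynamic program for connectivity problems (see [9, Chapter 7]). A table entry records the class of each bag vertex, which bag vertices are already connected, whether either class has been completed, and the accumulated weight. This computation is fast.

For each integer $\tau\in[0,W]$, take a side of the final graph whose weight is closest to $\tau$. Lift it through the reductions by (R3) and put the result in the list. Also include all sides of $G$ consisting of one vertex, and their complements. The total running time is $2^{q^{O(1)}}$.

Let $A^*$ be a side of $G$, and put $\tau=w(A^*)$. Suppose first that $\tau<\varepsilon W$. Join spanning trees of the two classes by an edge. The resulting tree has a leaf $v\in A^*$, and the listed side $\{v\}$ has error at most $\varepsilon W$. The case $\tau>(1-\varepsilon)W$ is symmetric.

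In the remaining case, apply (R2) successively, starting from $A^*$. The deviation never exceeds
$$\varepsilon W/10+3\varepsilon W/20=\varepsilon W/4.$$
Both classes thus always weigh at least $3\varepsilon W/4>W/q$, so each side is proper and (R2) continues to apply. The side selected in the final graph therefore has deviation at most $\varepsilon W/4$. Lifting adds at most $3\varepsilon W/20$, so the listed side has error less than $\varepsilon W$. ∎

*Proof of Corollary 1.* The min-max optimum is at least $W/2$, so that case follows directly from Theorem 1.

For max-min we pass to blocks, as in [8]. Any two edges between the classes lie on a common cycle, so all such edges belong to one block of $G$. For a block $J$, give each of its vertices the total weight of its component in $G-E(J)$. The sides of $J$ then correspond to the sides of $G$ whose crossing edges lie in $J$, and weights are preserved. It suffices to solve each block separately.

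If a vertex of $J$ weighs at least $W/2$, that vertex alone is an optimal side. Otherwise apply Lemma 1 to two singletons. Since $J$ has no cut vertex, the sequence runs from a singleton to the complement of a singleton, adding one vertex at a time. Some side therefore has weight in $[W/4,3W/4]$, and the optimum is at least $W/4$. Theorem 1 with accuracy $\varepsilon/8$ gives ratio $1+\varepsilon$. ∎

## 7 Further research

The main remaining question is whether $\mathrm{BCP}_2$ has a polynomial-time approximation scheme. Our analysis may charge the same weight $\log_2W$ times, and Theorems 3 and 4 then lose polynomial factors. A polynomial-time scheme along these lines would need to avoid these losses.

A second question concerns each fixed $k\ge3$. Our proof uses $k=2$ in two essential places. A grid with one apex provides connections for two classes. In Lemma 4, the two neighbors of a vertical path belong to the same class. A replacement for that lemma seems to be the main step toward three or more classes.
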